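\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\def\proof{\noindent{\textbf{Proof. }}}
\def\R{\mathbb R}
\def\Dom{{\rm Dom}}

\begin{document}

\title{On fractional Laplacians and Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Musina and Nazarov proved a strict inequality between the quadratic forms of the ``Navier'' and ``Dirichlet'' fractional Laplacians of non-integer order $s>-1$. We derive it from Bessel's inequality and Euler's beta integral, by one computation valid for all orders. Their theorems on expanding domains and on pointwise comparison follow from the same formula.

\section{Introduction}

Let $\widehat u(\xi)=(2\pi)^{-n/2}\int_{\R^n}e^{-i\xi\cdot x}u(x)\,dx$ be the Fourier transform, and let $H^s(\R^n)$ be the Sobolev space of tempered distributions $u$ with $(1+|\xi|^2)^{s/2}\,\widehat u\in L_2(\R^n)$. The symbol $(u,v)$ stands both for the scalar product in $L_2$ and for its extension to $H^{-1}(\R^n)\times H^1(\R^n)$.

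For a bounded smooth domain $\Omega\subset\R^n$ we set
$$
\widetilde H^s(\Omega)=\{u\in H^s(\R^n)\,:\,{\rm supp}\,u\subset\overline\Omega\}.
$$
We use one classical fact about these spaces: for $k\in\mathbb N_0$, the set ${\cal C}^\infty_0(\Omega)$ is dense in $\widetilde H^k(\Omega)$, see \cite[Sec.~4.3.2]{Tr}.

Let $s>-1$. The ``Dirichlet'' (restricted) fractional Laplacian $(-\Delta_\Omega)^s_D$ is given by the form
$$
Q^D_{s,\Omega}[u]=\int\limits_{\R^n}|\xi|^{2s}|\widehat u(\xi)|^2\,d\xi .
$$
Its domain $\Dom(Q^D_{s,\Omega})$ consists of the distributions supported in $\overline\Omega$ for which the integral converges. The Fourier transform of such a distribution is an entire function, so $\Dom(Q^D_{s,\Omega})\subset\widetilde H^s(\Omega)\subset\widetilde H^{-1}(\Omega)$.

The ``Navier'' (spectral) fractional Laplacian $(-\Delta_\Omega)^s_N$ is given by the form
$$
Q^N_{s,\Omega}[u]=\sum\nolimits_j\lambda_j^s\,|(u,\varphi_j)|^2 .
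$$
Here $\lambda_j$ are the Dirichlet eigenvalues of $-\Delta$ in $\Omega$, and $\varphi_j$ are the corresponding real orthonormal eigenfunctions, extended by zero. Since $\varphi_j\in H^1(\R^n)$, the sum is defined, with values in $[0,+\infty]$, for every $u\in\widetilde H^{-1}(\Omega)$. For $s<0$ this agrees with the convention of \cite[Sec.~2]{MN2}.

\medskip

The purpose of this note is a short proof of the following result of Musina and Nazarov \cite[Theorem~1]{MN2}.

\begin{Theorem}\label{T1}
Assume that $s>-1$ is not an integer and that $u\in\Dom(Q^D_{s,\Omega})$, $u\not\equiv0$. Then
\begin{eqnarray*}
Q^N_{s,\Omega}[u]>Q^D_{s,\Omega}[u] && \text{if $\lfloor s\rfloor$ is even;}\\
Q^N_{s,\Omega}[u]<Q^D_{s,\Omega}[u] && \text{if $\lfloor s\rfloor$ is odd.}
\end{eqnarray*}
\end{Theorem}

We show that
\begin{equation}\label{main}
Q^N_{s,\Omega}[u]=Q^D_{s,\Omega}[u]+\frac{\sin\pi s}{\pi}\int\limits_0^\infty t^sE_\Omega(t)\,dt,
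\end{equation}
where $E_\Omega(t)\ge0$ is the defect in a Bessel inequality and does not depend on $s$. Thus the alternation in Theorem~\ref{T1} is that of $\sin\pi s$.

The original proof has three parts. The case $0<s<1$ is taken from \cite{MN1} and rests on the extensions of Caffarelli--Silvestre \cite{CS} and Stinga--Torrea \cite{ST}. For $-1<s<0$ dual extension problems are constructed; this involves a Hardy inequality, a description of the form domains and a separate argument for $n=1$. Higher orders are then reduced to these two cases. Strictness comes from the analyticity of solutions to the extension equation.

For $0<s<1$ there are also proofs without extensions. The non-strict inequality goes back to Chen and Song \cite{ChS}. Frank and Geisinger obtained it by integrating an inequality between resolvents, see \cite[Lemma~19]{FG} and \cite[Theorem~2.3]{Fr}. Kwa\'snicki and Wszo\l a \cite[Sec.~2]{KW} use resolvents for complete Bernstein functions of $-\Delta$, and exclude equality by means of cyclic subspaces and the uniqueness of the Cauchy transform. These two arguments are the closest to ours, and the idea of integrating resolvents is not new here. They concern operator monotone functions, and so cover only the powers $0<s<1$. We make two further observations. First, Bessel's inequality with one additional vector gives the resolvent inequality together with its strictness, for distributions as well as for functions. Second, a one-line recursion carries it to every order. No extension problem, interpolation, operator theory beyond the eigenfunction expansion, or separate treatment of ranges of $s$ is then needed.

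The other two theorems of \cite{MN2} also follow from (\ref{main}). Let $F(\Omega)$ be the family of bounded smooth domains that contain $\Omega$.

\begin{Theorem}\label{T2}
Assume that $s>-1$ is not an integer and that $u\in\Dom(Q^D_{s,\Omega})$. Then $Q^D_{s,\Omega}[u]$ is the infimum of $Q^N_{s,\Omega'}[u]$ over $\Omega'\in F(\Omega)$ if $\lfloor s\rfloor$ is even, and the supremum if $\lfloor s\rfloor$ is odd.
\end{Theorem}

\begin{Theorem}\label{T3}
Assume that $-1<s<0$ and that $f\in\Dom(Q^D_{s,\Omega})$ is a nonnegative distribution, $f\not\equiv0$. Then $(-\Delta_\Omega)^s_Df-(-\Delta_\Omega)^s_Nf$ is a locally integrable function, positive a.e. in $\Omega$.
\end{Theorem}

Section~\ref{S2} contains two lemmas. The theorems are proved in Section~\ref{S3}.

In the proof of Theorem~\ref{T1} the smoothness of $\Omega$ enters only through the density property quoted above. Hence the theorem holds in any bounded open set, provided that for $s>0$ the function $u$ is a limit in $H^{\lfloor s\rfloor}(\R^n)$ of functions from ${\cal C}^\infty_0(\Omega)$.

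\section{Resolvents and integer orders}\label{S2}

For $u\in\widetilde H^{-1}(\Omega)$, $k\in\mathbb N_0$ and $t>0$ we put
$$
N_k(t)=\sum\nolimits_j\frac{\lambda_j^k}{\lambda_j+t}\,|(u,\varphi_j)|^2,\qquad
D_k(t)=\int\limits_{\R^n}\frac{|\xi|^{2k}}{|\xi|^2+t}\,|\widehat u(\xi)|^2\,d\xi .
$$
Note that $D_0(t)<\infty$. We define $E_\Omega(t)=D_0(t)-N_0(t)$.

\begin{Lemma}\label{L1}
Let $u\in\widetilde H^{-1}(\Omega)$, $u\not\equiv0$. Then $E_\Omega(t)\ge0$ for all $t>0$, and $E_\Omega(t)>0$ on some interval.
\end{Lemma}

\proof
Give $H^1(\R^n)$ the scalar product $\langle v,w\rangle_t=(\nabla v,\nabla w)+t(v,w)$ with norm $\|\cdot\|_t$, and define $w_t\in H^1(\R^n)$ by $\widehat w_t=\widehat u/(|\xi|^2+t)$. Then
$$
\|w_t\|_t^2=D_0(t),\qquad \langle w_t,v\rangle_t=(u,v)\quad\text{for}\quad v\in H^1(\R^n).
$$
The functions $\varphi_j$ are mutually orthogonal for this product, and $\|\varphi_j\|_t^2=\lambda_j+t$.

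We add one vector to this system. Take $\eta\in\R^n$ with $|\eta|^2=t$, and a real $\psi\in{\cal C}^\infty_0(\R^n)$ equal to $e^{\eta\cdot x}$ near $\overline\Omega$. Since $-\Delta\psi+t\psi=0$ in $\Omega$, we have $\langle\psi,\varphi_j\rangle_t=(-\Delta\psi+t\psi,\varphi_j)=0$ for all $j$. Bessel's inequality for $w_t$ and the system $\psi,\varphi_1,\varphi_2,\dots$ reads
$$
\frac{|(u,\psi)|^2}{\|\psi\|_t^2}+N_0(t)\le D_0(t).
$$
Here $(u,\psi)=(2\pi)^{n/2}\,\widehat u(i\eta)$. The nonzero entire function $\widehat u$ cannot vanish identically on $i\R^n$. So $\widehat u(i\eta)\ne0$ for all $\eta$ in some ball, and the corresponding values $t=|\eta|^2$ fill an interval.
\hfill$\square$\medskip

The second lemma is well known.

\begin{Lemma}\label{L2}
If $k\in\mathbb N_0$ and $u\in\widetilde H^k(\Omega)$, then $Q^N_{k,\Omega}[u]=Q^D_{k,\Omega}[u]<\infty$.
\end{Lemma}

\proof
For $u\in{\cal C}^\infty_0(\Omega)$ we have $((-\Delta)^ku,\varphi_j)=\lambda_j^k(u,\varphi_j)$, so both forms equal $((-\Delta)^ku,u)$ by Parseval's identity. In general, take $u_h\in{\cal C}^\infty_0(\Omega)$ converging to $u$ in $H^k(\R^n)$. By the case just treated, the vectors $\big(\lambda_j^{k/2}(u_h,\varphi_j)\big)_j$ form a Cauchy sequence in $\ell_2$. Its limit is $\big(\lambda_j^{k/2}(u,\varphi_j)\big)_j$, and the equality passes to the limit.
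\hfill$\square$

\begin{Remark}
The inequality $N_0\le D_0$ is the resolvent comparison of \cite{FG,KW}, written in coordinates. The values of $\widehat u$ at complex frequencies are also used in \cite{KW}, to rule out invariant subspaces. A formula like (\ref{main}), for two nested domains and $0<s<1$, appears in \cite[(3.9)]{Or}. In \cite{INNT} the cancellation of integer-order terms produces a sign depending on the parity of $\lfloor s\rfloor$ in a different inequality, by way of the heat semigroup. Formula (\ref{euler}) below is the scalar form of Balakrishnan's representation \cite{Ba}.
\end{Remark}

\section{Proofs of the theorems}\label{S3}

\noindent{\textbf{Proof of Theorem \ref{T1}.}}
Write $s=m+\theta$ with $m=\lfloor s\rfloor\ge-1$ and $0<\theta<1$. For each integer $k$ with $0\le k\le m$ (there is none if $m=-1$) we have $u\in\widetilde H^k(\Omega)$, and Lemma~\ref{L2} gives
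$$
N_{k+1}(t)+tN_k(t)=Q^N_{k,\Omega}[u]=Q^D_{k,\Omega}[u]=D_{k+1}(t)+tD_k(t).
$$
All terms are finite, so $N_{k+1}-D_{k+1}=-t\,(N_k-D_k)$. Since $N_0-D_0=-E_\Omega$, we get
\begin{equation}\label{rec}
N_{m+1}(t)=D_{m+1}(t)+(-1)^m\,t^{m+1}E_\Omega(t).
\end{equation}
Euler's integral $\int_0^\infty t^{\theta-1}(1+t)^{-1}dt=\pi/\sin\pi\theta$ yields, after scaling,
\begin{equation}\label{euler}
\lambda^s=\frac{\sin\pi\theta}{\pi}\int\limits_0^\infty\frac{\lambda^{m+1}}{\lambda+t}\,t^{\theta-1}\,dt,\qquad\lambda>0.
\end{equation}
Multiply (\ref{rec}) by $\frac{\sin\pi\theta}{\pi}\,t^{\theta-1}$ and integrate over $t>0$. By (\ref{euler}) and Tonelli's theorem, the left-hand side gives $Q^N_{s,\Omega}[u]$, and the first term on the right gives the finite number $Q^D_{s,\Omega}[u]$. The last term has constant sign, and $(-1)^m\sin\pi\theta=\sin\pi s$. This proves (\ref{main}). The integral in (\ref{main}) is positive by Lemma~\ref{L1}, and $\sin\pi s$ has the sign of $(-1)^m$.
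\hfill$\square$

\begin{Remark}\label{R2}
For odd $m$ all terms in (\ref{main}) are finite, because $Q^N_{s,\Omega}[u]\ge0$. For even $m$ the proof allows both sides to be $+\infty$. This does not occur in a smooth domain, as one sees by interpolating between the cases $k=m$ and $k=m+1$ of Lemma~\ref{L2} (see \cite[Theorem~4.3.2/2]{Tr}), but we never use that fact.
\end{Remark}

The remaining two proofs use the following notation. The $\varphi_j$ span a dense subspace of $\widetilde H^1(\Omega)$. Hence the $\langle\cdot,\cdot\rangle_t$-orthogonal projection of $w_t$ onto $\widetilde H^1(\Omega)$ is $p_t=\sum_j(\lambda_j+t)^{-1}(u,\varphi_j)\varphi_j$, and
\begin{equation}\label{dist}
E_\Omega(t)=\|w_t-p_t\|_t^2=\min_{v\in\widetilde H^1(\Omega)}\|w_t-v\|_t^2 .
\end{equation}
Also $w_t=G_t*u$, where
$$
G_t(x)=\int\limits_0^\infty(4\pi\tau)^{-n/2}\,e^{-t\tau-|x|^2/(4\tau)}\,d\tau>0 .
$$

\noindent{\textbf{Proof of Theorem \ref{T2}.}}
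The form $Q^D_{s,\Omega'}[u]$ is the same for all $\Omega'\in F(\Omega)$. By Theorem~\ref{T1} and (\ref{main}), it is enough to show that $\int_0^\infty t^sE_{B_R}(t)\,dt\to0$ as $R\to\infty$, where $B_R\supset\overline\Omega$ is the ball of radius $R$ centered at the origin. By (\ref{dist}) and the density of ${\cal C}^\infty_0(\R^n)$ in $H^1(\R^n)$, $E_{B_R}(t)$ decreases to zero for each $t$. So we only have to check that the integral is finite for one $R$.

For odd $\lfloor s\rfloor$ this was noted in Remark~\ref{R2}. For even $\lfloor s\rfloor$ we have $s>0$ and $u\in L_2$, and the bound $E_{B_R}(t)\le D_0(t)\le(u,u)/t$ gives convergence at $t=0$. For $t\ge1$, fix $\delta>0$ and $\chi\in{\cal C}^\infty_0(B_R)$ equal to $1$ in the $\delta$-neighborhood of $\Omega$. The inequality $t\tau+|x|^2/(4\tau)\ge\sqrt t\,|x|$, applied to half of the exponent in $G_t$, gives
$$
G_t(x)+|\nabla G_t(x)|\le C_\delta\,e^{-\sqrt t\,|x|/2}\qquad\text{for}\quad|x|\ge\delta,\ \ t\ge1 .
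$$
Taking $v=\chi w_t$ in (\ref{dist}), we obtain $E_{B_R}(t)\le\|(1-\chi)w_t\|_t^2=O(te^{-\delta\sqrt t})$, which gives convergence at infinity.
\hfill$\square$\medskip

\noindent{\textbf{Proof of Theorem \ref{T3}.}}
Take $u=f$ and put $h_t=w_t-p_t$. Since $\widehat f(0)>0$ and $Q^D_{s,\Omega}[f]<\infty$, the weight $|\xi|^{2s}$ is locally integrable. Thus every $\phi\in{\cal C}^\infty_0(\Omega)$ belongs to $\Dom(Q^D_{s,\Omega})$, and polarization of (\ref{main}) gives
$$
\big((-\Delta_\Omega)^s_Df-(-\Delta_\Omega)^s_Nf,\phi\big)=\frac{|\sin\pi s|}{\pi}\int\limits_0^\infty t^s\,(h_t,\phi)\,dt .
$$
By Tonelli's theorem it suffices to prove that $h_t>0$ in $\Omega$ for every $t>0$.

As $f$ is a nonzero nonnegative measure, $w_t=G_t*f$ has a positive lower bound on every ball. By (\ref{dist}), $h_t$ is the unique element of least norm among the functions in $H^1(\R^n)$ that equal $w_t$ outside $\Omega$. The function $|h_t|$ lies in the same class and has the same norm, so $h_t\ge0$. Moreover, $-\Delta h_t+th_t=0$ in $\Omega$, because $h_t$ is orthogonal to $\widetilde H^1(\Omega)$. The trace of $h_t$ on $\partial\Omega$ is that of $w_t$, which is positive, so $h_t\not\equiv0$ in $\Omega$. The strong maximum principle gives $h_t>0$ in $\Omega$.
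\hfill$\square$

\begin{thebibliography}{99}
\footnotesize

\bibitem{Ba} A.V. Balakrishnan, Fractional powers of closed operators and the semigroups generated by them, Pacific J. Math. {\bf 10} (1960), 419--437.

\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, Comm. Partial Differential Equations {\bf 32} (2007), 1245--1260.

\bibitem{ChS} Z.-Q. Chen and R. Song, Two-sided eigenvalue estimates for subordinate processes in domains, J. Funct. Anal. {\bf 226} (2005), 90--113.

\bibitem{Fr} R.L. Frank, Eigenvalue bounds for the fractional Laplacian: a review, arXiv:1603.09736.

\bibitem{FG} R.L. Frank and L. Geisinger, Refined semiclassical asymptotics for fractional powers of the Laplace operator, J. Reine Angew. Math. {\bf 712} (2016), 1--37; arXiv:1105.5181.

\bibitem{INNT} E. Ignatev, A.I. Nazarov, P. Nichitenko and A. Tursunbaev, Truncations for fractional Laplacians, arXiv:2608.05433.

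\bibitem{KW} M. Kwa\'snicki and J. Wszo\l a, Dirichlet--Neumann bracketing for nonlocal operators, arXiv:2609.24892.

\bibitem{MN1} R. Musina and A.I. Nazarov, On fractional Laplacians, Comm. Partial Differential Equations {\bf 39} (2014), 1780--1790; arXiv:1308.3606.

\bibitem{MN2} R. Musina and A.I. Nazarov, On fractional Laplacians -- 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 33} (2016), 1667--1673; arXiv:1408.3568.

\bibitem{Or} A. Ortega, A resolvent based Pohozaev identity for the spectral fractional Laplacian, arXiv:2612.11658.

\bibitem{ST} P.R. Stinga and J.L. Torrea, Extension problem and Harnack's inequality for some fractional operators, Comm. Partial Differential Equations {\bf 35} (2010), 2092--2122.

\bibitem{Tr} H. Triebel, Interpolation Theory, Function Spaces, Differential Operators, North-Holland, Amsterdam, 1978.

\end{thebibliography}

\end{document}
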